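\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mrg}{\mathbin{\triangleright}}
\newcommand{\seqn}[1]{\langle #1\colon n\in\omega\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A small Grothendieck space without nice renormings]{A short construction of a small Grothendieck space $C(K)$ without nice renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

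\begin{abstract}
From a non-meager set and a non-null set of reals, both of size $\omega_1$, we construct a Grothendieck space $C(K)$ of density $\omega_1$ on which no equivalent norm is strictly convex or sequentially Kadets--Klee. This gives a short proof of the theorem of Manev, Sobota, and Zdomskyy that such a space may exist when $\omega_1<\mathfrak{c}$.
\end{abstract}

\maketitle

\section{Introduction}

Three properties will concern us. For a real Banach space $X$:
\begin{itemize}
\item the norm of $X$ is \textit{strictly convex} if its unit sphere contains no non-degenerate segment,
\item the norm of $X$ is \textit{sequentially Kadets--Klee} (\textit{SKK}) if the weak topology and the norm topology of its unit sphere have the same convergent sequences,
\item $X$ is \textit{Grothendieck} if all weak* null sequences in $X^*$ are weakly null.
\end{itemize}

A separable space always has an equivalent norm with the first two properties (see \cite{DGZ}), so a space without such renormings has density at least $\omega_1$. The classical examples, such as $\ell_\infty/c_0$ and $\ell_\infty(\omega_1)$, have density at least $\frakc=2^\omega$. A question of Avil\'es, recorded in \cite{MSZ}, asks for an example of density $\omega_1$.

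Manev, Sobota, and Zdomskyy \cite{MSZ} showed that such an example, even a Grothendieck space $C(K)$, is consistent with $\omega_1<\frakc$. Their $K$ is the Stone space of the ground model algebra $\wp(\omega)/Fin$ in a side-by-side Sacks extension. They rule out the renormings by fusion arguments with names for norms, and they obtain the Grothendieck property from a separate forcing theorem of Brech \cite{Bre}. Further forcing constructions of small Grothendieck spaces can be found in \cite{GW,SZ}.

We derive their result from a hypothesis about sets of reals. Let $\non(\mM)$ and $\non(\nN)$ be the least sizes of a non-meager and of a non-null set of reals, respectively.

\begin{maintheorem*}
If $\non(\mM)=\non(\nN)=\omega_1$, then there is a compact space $K$ such that $C(K)$ is a Grothendieck space of density $\omega_1$ on which no equivalent norm is strictly convex or SKK. In particular, the existence of such a space is consistent with $\mathsf{ZFC}+\omega_1<\frakc$.
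\end{maintheorem*}

The space $K$ is the Stone space of an algebra of subsets of $\omega_1$, which we close under $\omega_1$ many instances of a single operation: given a sequence of functions, take at each point the first non-zero value. A Baire category argument then excludes both kinds of renormings at once, and Markov's inequality gives the Grothendieck property. We use neither Brech's theorem nor any result of \cite{MSZ}. Forcing appears only in the textbook fact that the hypothesis is consistent with $\omega_1<\frakc$.

Several ideas are borrowed. Lemma \ref{lem:norm} is the reflection argument going back to Day \cite{Day}, a version of which is \cite[Lemma 3.1]{MSZ}. That a Baire property can replace completeness in arguments of this kind is an idea of Haydon \cite{Hay}, who used it for trees. The reduction to disjointly supported measures in Lemma \ref{lem:disjoint} is known; it is used, e.g., by G{\l}odkowski and Widz \cite[Section 3]{GW}, whose work builds on Talagrand's. The closing-off argument in Lemma \ref{lem:algebra} is a standard way to find small non-meager sets in non-separable spaces, cf. \cite{Bri}. Finally, Dow and Fremlin \cite{DF} and Brian and Dow \cite{BD} used random reals and non-null sets for the related task of finding small compact spaces without non-trivial convergent sequences.

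\section{Preliminaries}

Compact spaces are Hausdorff. We identify $C(K)^*$ with the space of signed Radon measures on $K$ and write $\mu(f)=\int f\,d\mu$. For a function $f$ on $\omega_1$ we put $\supp(f)=\{\xi\colon f(\xi)\neq0\}$.

Let $\aA$ be an infinite algebra of subsets of $\omega_1$ and let $St(\aA)$ be its Stone space. The density of $C(St(\aA))$ is $|\aA|$. We regard each $\aA$-measurable function on $\omega_1$ with finitely many values as an element of $C(St(\aA))$. This identification preserves linear and lattice operations and the supremum norm.

\subsection{Sequences of measures}

We need the Kadets--Pe{\l}czy\'nski--Rosenthal splitting lemma: \textit{every bounded sequence in $C(K)^*$ has a subsequence of the form $\seqn{\nu_n+\theta_n}$, where $\seqn{\nu_n}$ converges weakly and the measures $\theta_n$ are concentrated on pairwise disjoint Borel sets.} See \cite[Section 5.2]{AK} for the statement in $L_1$, which applies because countably many measures always lie in a common $L_1$-space.

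\begin{lemma}\label{lem:disjoint}
If $C(K)$ is not Grothendieck, then there is a weak* null sequence of norm-one measures concentrated on pairwise disjoint Borel subsets of $K$.
\end{lemma}
\begin{proof}
There is a weak* null sequence with no weakly null subsequence. Pass to a subsequence $\seqn{\nu_n+\theta_n}$ as above and let $\nu$ be the weak limit of $\seqn{\nu_n}$. Then $\theta_n\to-\nu$ in the weak* topology. If $\|\theta_n\|\to0$ along some subsequence, then $\nu=0$ and $\nu_n+\theta_n\to0$ weakly along it, which is impossible. Hence $\liminf_n\|\theta_n\|>0$. The differences $\theta_{2n}-\theta_{2n+1}$ are weak* null and have norms $\|\theta_{2n}\|+\|\theta_{2n+1}\|$, so it suffices to discard finitely many of them and normalize the rest.
\end{proof}

\subsection{Category and measure}\label{sec:reals}

A subset of a topological space is non-meager if and only if it meets every countable intersection of dense open sets. If $\non(\mM)=\omega_1$, then $\omega^\omega$ has a non-meager subset of size $\omega_1$.

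Throughout, we fix a partition of $\omega$ into consecutive intervals $I_0,I_1,\ldots$ with $|I_k|=2^{k+5}$, so that $\sum_k1/|I_k|=1/16$. We put
\[\Omega=\prod_{k\in\omega}I_k\]
and let $\lambda$ be the product of the uniform probability measures on the sets $I_k$. Cutting binary sequences into blocks of lengths $k+5$ identifies $(\Omega,\lambda)$ with $2^\omega$ and its usual measure.

\begin{lemma}\label{lem:R}
If $\non(\nN)=\omega_1$, then some $R\subseteq\Omega$ of size $\omega_1$ meets every Borel set of positive measure.
\end{lemma}
\begin{proof}
Let $R$ be the closure of a non-null set of size $\omega_1$ under changes of finitely many coordinates. If a Borel set of positive measure missed $R$, so would its closure under such changes. The latter has measure $1$ by the zero--one law, so $R$ would be null.
\end{proof}

It is well known that $\non(\mM)=\non(\nN)=\omega_1<\frakc$ is consistent; it holds, e.g., in the Sacks model \cite[Section 11.5]{Bla}. For a quick proof, start with $\omega_1<\frakc$ and add Cohen and random reals alternately, in a finite support iteration of length $\omega_1$. This forcing is ccc, so cardinals are preserved and every Borel set is coded at an intermediate stage. Hence the Cohen reals added at the individual steps form a non-meager set, and the random reals form a non-null set.

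\section{Technical lemmas}

\subsection{Merging functions}

For an algebra $\aA$ of subsets of $\omega_1$, let $P(\aA)$ be the set of all $\aA$-measurable functions $\omega_1\to\{-1,0,1\}$ with countable support. We write $f\preceq g$ if $g$ agrees with $f$ on $\supp(f)$. This is a partial order.

The \textit{merge} $g_0\mrg g_1\mrg\cdots$ of a finite or infinite sequence of functions on $\omega_1$ is the function whose value at $\xi$ is the first non-zero term of $g_0(\xi),g_1(\xi),\ldots$, or $0$ if there is no such term. The set $P(\aA)$ is closed under finite merges, and $f\preceq g$ implies $f\mrg g=g$.

Let $S_k(\aA)$ be the discrete space of all tuples $\langle s_n\colon n\in I_k\rangle$ of elements of $P(\aA)$ with pairwise disjoint supports. We give
\[S(\aA)=\prod_{k\in\omega}S_k(\aA)\]
the product topology and view its points as sequences $s=\seqn{s_n}$. A point $r\in\Omega$ selects one term from each block of $s$, and we put
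\[s*r=s_{r(0)}\mrg s_{r(1)}\mrg s_{r(2)}\mrg\cdots.\]
This function has countable support, but it need not be $\aA$-measurable.

\begin{definition}
Let $\emptyset\neq R\subseteq\Omega$. An algebra $\aA$ of subsets of $\omega_1$ is \textit{$R$-rich} if it contains all singletons, each of its elements is countable or co-countable, and the set
\[H(\aA,R)=\big\{s\in S(\aA)\colon\ s*r\in P(\aA)\text{ for all }r\in R\big\}\]
is non-meager in $S(\aA)$.
\end{definition}

\subsection{A lemma for Boolean algebras}

\begin{lemma}\label{lem:algebra}
Assume $\non(\mM)=\omega_1$. For every non-empty $R\subseteq\Omega$ of size at most $\omega_1$ there is an $R$-rich algebra of size $\omega_1$.
\end{lemma}
\begin{proof}
By recursion on $\omega\le\alpha<\omega_1$ we define a countable algebra $\aA_\alpha$ and countable sets $E_{\alpha,\xi}\subseteq\omega_1$, $\xi<\omega_1$. Let $\aA_\alpha$ be the algebra of subsets of $\omega_1$ generated by the sets $\{\xi\}$ for $\xi<\alpha$ and the sets $E_{\beta,\xi}$ for $\omega\le\beta<\alpha$ and $\xi<\alpha$. Each $S_k(\aA_\alpha)$ is countably infinite, so $S(\aA_\alpha)$ is homeomorphic to $\omega^\omega$ and has a non-meager subset $H_\alpha$ of size $\omega_1$. Let $\langle E_{\alpha,\xi}\colon\xi<\omega_1\rangle$ list, possibly with repetitions, all the sets
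\[(s*r)^{-1}(1)\quad\text{and}\quad(s*r)^{-1}(-1),\qquad s\in H_\alpha,\ r\in R.\]

The algebras $\aA_\alpha$ form a continuous increasing chain. Their union $\aA$ has size $\omega_1$, contains all singletons, and consists of countable and co-countable sets. Moreover, $H_\alpha\subseteq H(\aA,R)$ for every $\alpha$.

Let $U_m$, $m\in\omega$, be dense open subsets of $S(\aA)$. For each $m$ and each finite sequence $t\in\bigcup_l\prod_{k<l}S_k(\aA)$, choose a finite extension $t^m$ of $t$ such that every point of $S(\aA)$ extending $t^m$ lies in $U_m$. As the algebras $\aA_\alpha$ are countable, there are countable ordinals $\omega=\alpha_0<\alpha_1<\cdots$ such that, whenever the functions in $t$ are $\aA_{\alpha_i}$-measurable, those in all the $t^m$ are $\aA_{\alpha_{i+1}}$-measurable. Put $\alpha=\sup_i\alpha_i$. Since $\aA_\alpha=\bigcup_i\aA_{\alpha_i}$, each $U_m\cap S(\aA_\alpha)$ is dense and open in $S(\aA_\alpha)$. Thus $H_\alpha$, and hence $H(\aA,R)$, meets $\bigcap_mU_m$.
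\end{proof}

\subsection{A lemma for norms}

Let $\aA$ be an algebra of subsets of $\omega_1$ and let $\tn{\cdot}$ be an equivalent norm on $C(St(\aA))$. Call $g\in P(\aA)$ \textit{$\eps$-flat} if
\[\big|\,\tn{h}-\tn{g}\,\big|<\eps\quad\text{whenever }g\preceq h\in P(\aA).\]

\begin{lemma}\label{lem:norm}
For every $f\in P(\aA)$ and $\eps>0$ there is an $\eps$-flat $g\in P(\aA)$ with $f\preceq g$.
\end{lemma}
\begin{proof}
The number $M=\sup\{\tn{h}\colon f\preceq h\in P(\aA)\}$ is finite. Choose $g\in P(\aA)$ with $f\preceq g$ and $M<\tn{g}+\eps$. If $g\preceq h\in P(\aA)$, then $2g-h=g\mrg(-h)$ also belongs to $P(\aA)$ and lies above $f$. Therefore
\[\tn{g}-\eps<2\tn{g}-M\le2\tn{g}-\tn{2g-h}\le\tn{h}\le M<\tn{g}+\eps.\qedhere\]
\end{proof}

\section{Main results}

The next two theorems require no set-theoretic assumption.

\begin{theorem}\label{thm:norms}
If $\aA$ is $R$-rich for some non-empty $R\subseteq\Omega$, then no equivalent norm on $C(St(\aA))$ is strictly convex or SKK.
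\end{theorem}
\begin{proof}
Fix an equivalent norm $\tn{\cdot}$ and a point $r\in R$. For $m\ge1$ consider the open set
\[U_m=\big\{s\in S(\aA)\colon\ s_{r(0)}\mrg\cdots\mrg s_{r(k)}\text{ is $(1/m)$-flat for some }k\big\}.\]
It is dense. Indeed, suppose that the first $k\ge1$ blocks of $s$ are prescribed. By Lemma \ref{lem:norm} there is a $(1/m)$-flat $g\succeq s_{r(0)}\mrg\cdots\mrg s_{r(k-1)}$. Put $s_{r(k)}=g$ and let all the remaining terms be $0$. Then $s_{r(0)}\mrg\cdots\mrg s_{r(k)}=g$, so $s\in U_m$.

Pick $s\in H(\aA,R)\cap\bigcap_mU_m$ and let $f=s*r\in P(\aA)$. Let $\xi\in\omega_1\setminus\supp(f)$. For every $m$, the functions $f$ and $f\pm\chi_{\{\xi\}}$ lie above a common $(1/m)$-flat function, so their norms differ by less than $2/m$. Hence
\[\tn{f+\chi_{\{\xi\}}}=\tn{f-\chi_{\{\xi\}}}=\tn{f}.\]
In particular $f\neq0$, and after rescaling the norm we may assume that $\tn{f}=1$. Since $f$ is the midpoint of $f\pm\chi_{\{\xi\}}$, the norm is not strictly convex.

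As $\supp(f)$ is countable, there are distinct points $\xi_n$, $n\in\omega$, outside it. The functions $\chi_{\{\xi_n\}}$ are disjointly supported and have supremum norm $1$, so they tend to $0$ weakly but not in norm. The unit vectors $f+\chi_{\{\xi_n\}}$ and $f$ thus show that the norm is not SKK.
\end{proof}

\begin{theorem}\label{thm:groth}
If $\aA$ is $R$-rich and $R$ meets every Borel subset of $\Omega$ of positive measure, then $C(St(\aA))$ is Grothendieck.
\end{theorem}
\begin{proof}
Suppose not. Lemma \ref{lem:disjoint} gives a weak* null sequence $\seqn{\mu_n}$ of norm-one measures concentrated on pairwise disjoint Borel sets $B_n\subseteq St(\aA)$. Let $\infty\in St(\aA)$ be the ultrafilter of co-countable sets. Discarding at most one term, we may assume that no $B_n$ contains $\infty$.

By regularity, there are compact subsets $L_n^+$ and $L_n^-$ of the positive and the negative part of a Hahn decomposition of $B_n$ for $\mu_n$ such that $|\mu_n|(L_n^+\cup L_n^-)>15/16$. For each $k$, the finitely many sets $L_n^\pm$, $n\in I_k$, have pairwise disjoint clopen neighborhoods $A_n^\pm$ omitting $\infty$. These correspond to countable elements of $\aA$. Thus the functions $h_n=\chi_{A_n^+}-\chi_{A_n^-}$ form a point of $S(\aA)$, and $\mu_n(h_n)>15/16-1/16=7/8$ for all $n$.

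For each $m$, the points of $S(\aA)$ which agree with $\seqn{h_n}$ on some block $I_k$ with $k\ge m$ form a dense open set. So there are $s\in H(\aA,R)$ and an infinite $J\subseteq\omega$ such that
\[\tag{1}\mu_n(s_n)>7/8\quad\text{for all }k\in J\text{ and }n\in I_k.\]

We now look for $r\in R$ such that, for infinitely many $k\in J$, the terms preceding $s_{r(k)}$ in the merge $s*r$ are small with respect to $|\mu_{r(k)}|$. Define $Y_k\colon\Omega\to[0,\infty)$ by
\[Y_k(r)=\sum_{i<k}|\mu_{r(k)}|\big(|s_{r(i)}|\big).\]
The coordinates of $r$ are independent, and $\sum_{j\in I_i}|s_j|\le1$ for each $i$. Hence
\[\int_\Omega Y_k\,d\lambda=\sum_{i<k}\frac{1}{|I_i|\,|I_k|}\sum_{n\in I_k}|\mu_n|\Big(\sum_{j\in I_i}|s_j|\Big)\le\sum_{i<k}\frac1{|I_i|}\le\frac1{16}.\]
By Markov's inequality, $\lambda(\{Y_k\le1/8\})\ge1/2$ for every $k$. The Borel set
\[\bigcap_{m\in\omega}\ \bigcup_{k\in J,\ k\ge m}\{Y_k\le1/8\}\]
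is a decreasing intersection of sets of measure at least $1/2$, so it has positive measure and contains some $r\in R$. Let $f=s*r$. As $s\in H(\aA,R)$, we have $f\in P(\aA)\subseteq C(St(\aA))$.

Take any of the infinitely many $k\in J$ with $Y_k(r)\le1/8$ and put $n=r(k)$. Then
\[\tag{2}|f-s_n|\le\big(1-|s_n|\big)+2\sum_{i<k}|s_{r(i)}|.\]
Indeed, at a point of $\omega_1$ where the last sum is non-zero, the right-hand side is at least $2$. At any other point, either $s_n\neq0$ and $f=s_n$, or $s_n=0$ and $|f|\le1$. By (1) we have $|\mu_n|(1-|s_n|)\le1-\mu_n(s_n)<1/8$, so integrating (2) with respect to $|\mu_n|$ gives
\[\mu_n(f)\ge\mu_n(s_n)-|\mu_n|\big(1-|s_n|\big)-2Y_k(r)>\frac78-\frac18-\frac14=\frac12.\]
This holds for infinitely many $n$, although $\seqn{\mu_n}$ is weak* null, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume $\non(\mM)=\non(\nN)=\omega_1$. Take $R$ from Lemma \ref{lem:R} and an $R$-rich algebra $\aA$ of size $\omega_1$ from Lemma \ref{lem:algebra}, and let $K=St(\aA)$. The space $C(K)$ has density $|\aA|=\omega_1$. It has no strictly convex or SKK renorming by Theorem \ref{thm:norms}, and it is Grothendieck by Theorem \ref{thm:groth}. As shown in Section \ref{sec:reals}, the assumption is consistent with $\omega_1<\frakc$.
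\end{proof}

\section{Concluding remarks}

\subsection{Cardinal characteristics}

The non-null set served only for the Grothendieck property. Applying Lemma \ref{lem:algebra} and Theorem \ref{thm:norms} to a singleton $R$, we get the following.

\begin{corollary}
If $\non(\mM)=\omega_1$, then some space $C(K)$ of density $\omega_1$ has no strictly convex and no SKK renorming.
\end{corollary}

In the notation of \cite[Section 5.2]{MSZ}, this says that $\non(\mM)=\omega_1$ implies $\mathfrak{sc}=\mathfrak{skk}=\omega_1$. It applies, for instance, in the Cohen model. We do not know whether the assumption can be dropped.

\subsection{The side-by-side Sacks model}

The forcing used in \cite{MSZ} has the Sacks property, so the $\omega_1$ many ground model reals remain non-meager and non-null in their model, and the Main Theorem applies there too. Our compact space differs from theirs, however. Their preservation theorems for ground model algebras with the Interpolation Property are separate statements, which are neither used nor reproved here.

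\end{document}
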